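\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\ov}{\overline}
\newcommand{\ce}{{\cal E}}
\newcommand{\ch}{{\cal H}}
\newcommand{\cl}{{\cal L}}
\newcommand{\cm}{{\cal M}}
\newcommand{\sm}{\setminus}

\begin{document}

\begin{center}
{\bf\Large Lines, hinges, and tetrahedra in hypergraphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
{\small Beaudou, Bondy, Chen, Chiniforooshan, Chudnovsky, Chv\'atal,
Fraiman, and Zwols extended the De Bruijn - Erd\H os theorem to
$3$-uniform hypergraphs in which no four vertices carry exactly two
hyperedges: either some line contains all the vertices or there are at
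least as many lines as vertices, with equality only for near-pencils,
projective planes, and complements of Steiner triple systems. We obtain
the same conclusion while allowing four vertices to carry two
hyperedges, provided that neither of the two lies in a set of four
vertices that carries four. The inequality follows from a still weaker
condition, which unifies three theorems of these authors and lets us
match the vertices to distinct lines that miss them. We also answer
their two questions on four-vertex sub-hypergraphs, one positively and
one negatively. This determines exactly which restrictions on the number
of hyperedges carried by four vertices force the inequality.}

\section{Introduction}\label{sec.intro}

A theorem of De Bruijn and Erd\H os~\cite{DE48} says that a family of
proper subsets of an $n$-point set, covering each pair of points exactly
once, has at least $n$ members ($n\ge 2$). Chen and Chv\'atal~\cite{CC}
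placed this theorem in a wider setting. All our hypergraphs are finite
and $3$-uniform and have at least two vertices. In a hypergraph
$(V,\ce)$, distinct vertices $u,v$ {\em generate\/} the {\em line\/}
\[
\ov{uv}=\{u,v\}\cup\{w:\{u,v,w\}\in\ce\}.
\]
A line is {\em universal\/} if it equals $V$. A hypergraph has the
{\em De Bruijn - Erd\H os property\/} if it has a universal line or at
least $\abs{V}$ distinct lines.

A set of vertices {\em carries\/} the hyperedges contained in it. We call
a set of four vertices a {\em hinge\/} if it carries exactly two
hyperedges and a {\em tetrahedron\/} if it carries four. A hypergraph
with at least three vertices will be called {\em classical\/} if
\begin{itemize}
\item it {\em generates a near-pencil:\/} its hyperedges are all the
triples that avoid some fixed vertex; or
\item it {\em generates a projective plane:\/} its hyperedges are the
collinear triples of a projective plane on $V$; or
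\item it is the {\em complement of a Steiner triple system:\/} each pair
of vertices lies in exactly one triple that is not a hyperedge.
\end{itemize}
A classical hypergraph has exactly $\abs{V}$ lines, none of them
universal. In the first two families, two vertices lie on exactly one
line and every two lines meet; in the third, the lines are the sets
$V\sm\{x\}$. Here is the main result of Beaudou et al.~\cite{BBC}.

\begin{theoremA}[{\cite[Theorem 2]{BBC}}]
A hypergraph with $n$ vertices, no hinge, and no universal line has at
least $n$ lines. It has exactly $n$ if and only if it is classical.
\end{theoremA}

Some hypothesis is needed. Take a $3\times 3$ grid and two more vertices,
$1$ and $2$; let the hyperedges be all the triples of grid points and all
the triples $\{i,x,y\}$ where grid points $x,y$ agree in coordinate $i$.
This hypergraph, called ${\cal F}_0$ in~\cite{BBC}, has eleven vertices,
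ten lines, and no universal line. It belongs to a family in~\cite{CC}
with only $\exp(O(\sqrt{\log n}\,))$ lines; for arbitrary hypergraphs
with no universal line, a lower bound of $(2-o(1))\log_2 n$ is proved
in~\cite{ABC}.

Two further results of~\cite{BBC} establish the De Bruijn - Erd\H os
property when no four vertices carry one or three hyperedges (Theorem~5
there) and when there is no tetrahedron (Theorem~6 there). Questions~2
and~3 of that paper ask whether it suffices to forbid zero and one, or to
forbid zero and three. Chv\'atal's survey~\cite{Chv} lists both as open.
It also records the property for hypergraphs formed by the triangles of
a graph~\cite{ALM}, a class that we do not treat here.

In Section~\ref{sec.main}, we show that Theorem~A remains true when
hinges are allowed, as long as none of them shares a hyperedge with a
tetrahedron. In Section~\ref{sec.var}, we settle the two questions.

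\section{A generalization of Theorem A}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $\ch$ be a hypergraph with $n$ vertices in which no hyperedge lies in
both a hinge and a tetrahedron. If $\ch$ has no universal line, then it
has at least $n$ lines, and it has exactly $n$ if and only if it is
classical.
\end{theorem}

The hypothesis holds when there is no hinge and it holds when there is no
tetrahedron. It also holds for many hypergraphs that contain both: take
any sets that pairwise share at most one vertex and place a hypergraph of
either kind on each of them.

The inequality needs even less. Distinct vertices $u,u'$ are {\em twins
at\/} a third vertex $p$ if $\ov{pu}=\ov{pu'}$; in this case,
$\{p,u,u'\}$ is a hyperedge. Consider the following condition.
\begin{itemize}
\item[(T)] {\em If $u,u'$ are twins at $p$, then every tetrahedron that
includes $u$ and $u'$ is a subset of $\ov{pu}$.}
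\end{itemize}

\begin{theorem}\label{thm.match}
If a hypergraph satisfies {\rm (T)} and has no universal line, then there
is an injection $f$ from its vertices to its lines such that
$x\notin f(x)$ for all $x$.
\end{theorem}

The hypothesis of Theorem~\ref{thm.main} implies (T). Indeed, if a vertex
$v$ of the tetrahedron lies outside $\ov{pu}$, then $\{p,u,u',v\}$ is a
hinge, and it shares the hyperedge $\{u,u',v\}$ with the tetrahedron.
Next, suppose that no four vertices carry one or three hyperedges. Then,
as observed in~\cite{BBC}, twins generate a universal line, and so (T)
holds vacuously when there is no such line. Thus Theorem~\ref{thm.match}
contains the inequalities of Theorems~2, 5, and~6 of~\cite{BBC}.

De Bruijn and Erd\H os compared the size of a line with the number of
lines through a point outside it. For their theorem, it is known that
this comparison can be combined with Hall's theorem~\cite{Hall}: see
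Ivanov~\cite{Iva}. We follow the same plan, but count only the vertices
that take part in generating a line. Where the comparison fails, we find
a line that is lost when a vertex is deleted; deletions of this kind
also drive the proof of Theorem~6 in~\cite{BBC}. Theorem~A is used only
in the last step of the analysis of equality.

Two immediate facts will be used without comment: $w\in\ov{uv}$ if and
only if $v\in\ov{uw}$, and two disjoint pairs that generate the same line
form a tetrahedron. A line {\em misses\/} the vertices that it does not
contain. In Lemmas~\ref{lem.unique}--\ref{lem.key}, the hypergraph is
assumed to satisfy (T).

\begin{lemma}\label{lem.unique}
Let $u,u'$ be twins at $p$ such that $\ov{uu'}\ne\ov{pu}$ and
$\ov{uu'}\cap\ov{pu}=\{p,u,u'\}$. Then no tetrahedron includes both $u$
and $u'$, and no pair other than $\{u,u'\}$ generates $\ov{uu'}$.
\end{lemma}

\begin{proof}
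By (T), a tetrahedron including $u,u'$ would be a subset of the
three-point set $\ov{uu'}\cap\ov{pu}$. So there is none, and no pair
disjoint from $\{u,u'\}$ generates $\ov{uu'}$. If $\ov{uw}=\ov{uu'}$ with
$w\ne u'$, then $p\in\ov{uw}$, and so $w\in\ov{uu'}\cap\ov{pu}$; now
$w=p$, contradicting $\ov{uu'}\ne\ov{pu}$. Pairs $\{u',w\}$ are excluded
in the same way.
\end{proof}

Call a pair $\{u,u'\}$ {\em exceptional, with witnesses $p,v$,\/} if
$u,u'$ are twins both at $p$ and at $v$, and $p\notin\ov{uv}$. The roles
of $p$ and $v$ in this definition are symmetric.

\begin{lemma}\label{lem.exc}
{\rm (a)} If $\{u,u'\}$ is exceptional with witnesses $p,v$, then
\[
\ov{uu'}\cap\ov{uv}=\{u,u',v\},\qquad \ov{uu'}\cap\ov{up}=\{u,u',p\},
\]
and the conclusions of Lemma~\ref{lem.unique} hold.

{\rm (b)} If $u,u'$ are twins at $p$ and $p\notin\ov{uv}=\ov{u'v'}$, then
$v=v'$, and so $\{u,u'\}$ is exceptional with witnesses $p,v$.
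\end{lemma}

\begin{proof}
(a) A fourth vertex $x$ of $\ov{uu'}\cap\ov{uv}$ would make
$\{u,u',v,x\}$ a tetrahedron; since $v\notin\ov{pu}$, this contradicts
(T). The second equation follows by symmetry. Since
$v\in\ov{uu'}\sm\ov{pu}$, Lemma~\ref{lem.unique} applies.

(b) The line $\ov{pu}=\ov{pu'}$ misses $v$ and $v'$, and so neither of
them is $u$ or $u'$. If $v\ne v'$, then $\{u,v,u',v'\}$ is a tetrahedron
that violates (T).
\end{proof}

Condition (T) need not pass to induced sub-hypergraphs, so our induction
keeps the hypergraph fixed and varies two sets of vertices. Call $(X,W)$
{\em admissible\/} if $X\subseteq W\subseteq V$, $\abs{X}\ge 2$, and every
line generated by two vertices of $X$ misses a vertex of $W$. Let
$\cl(X,W)$ consist of the lines $\ov{xw}$ with $x\in X$, $w\in W$ that
miss a vertex of $X$.

\begin{lemma}\label{lem.key}
If $(X,W)$ is admissible, then $\abs{\cl(X,W)}\ge\abs{X}$.
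\end{lemma}

\begin{proof}
Write $\cm=\cl(X,W)$. Given distinct $x,x'$ in $X$, take $w$ in
$W\sm\ov{xx'}$. Then $\ov{xw}$ misses $x'$ and $\ov{x'w}$ misses $x$.
Hence $\abs{\cm}\ge 2$ and
\begin{equation}\label{eq.single}
\mbox{every vertex of $X$ is missed by some line of $\cm$.}
\end{equation}
We proceed by induction on $\abs{X}$. Assume that $\abs{X}\ge 3$ and,
aiming at a contradiction, that $\abs{\cm}<\abs{X}$. By
(\ref{eq.single}) and by the induction hypothesis applied to $(Z,W)$,
\begin{itemize}
\item[(i)] for every proper subset $Z$ of $X$, at least $\abs{Z}$ lines
of $\cm$ miss a vertex of $Z$.
\end{itemize}
Hall's theorem now shows that
\begin{itemize}
\item[(ii)] for every $x$ in $X$, there is a bijection
$g:X\sm\{x\}\to\cm$ such that $z\notin g(z)$ for all $z$.
\end{itemize}
A line missing no vertex of $X$ other than $x$ could not be a value of
this $g$, and so
\begin{itemize}
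\item[(iii)] every line of $\cm$ misses at least two vertices of $X$.
\end{itemize}
Next, we claim that
\begin{itemize}
\item[(iv)] if $\{u,u'\}$ is an exceptional pair in $X$, then
$X\subseteq\ov{uu'}$.
\end{itemize}
Otherwise $\ov{uu'}\in\cm$. The pair $(X\sm\{u\},W\sm\{u\})$ is
admissible: a line generated in $X$ and containing $W\sm\{u\}$ would miss
$u$ and contradict (iii). By the induction hypothesis,
$\cl(X\sm\{u\},W\sm\{u\})$ has at least $\abs{X}-1$ lines. They all belong
to $\cm$ and, by Lemma~\ref{lem.exc}(a), they all differ from $\ov{uu'}$.
This contradiction proves (iv).

\medskip

For $L$ in $\cm$, let $U(L)$ be the union of all the pairs in $X$ that
generate $L$. For $p$ in $X$, let $d(p)$ be the number of lines $L$ of
$\cm$ with $p\in U(L)$; thus $d(p)$ counts the distinct lines $\ov{pz}$
with $z\in X$ that do not contain $X$. The main step is to show that
\begin{itemize}
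\item[(v)] $L\in\cm$, $p\in X\sm L$ $\;\Rightarrow\;$
$d(p)\ge\abs{U(L)}$.
\end{itemize}
If $u\in U(L)$, then $L=\ov{uv}$ for some $v$ in $X$, and $\ov{pu}$ misses
$v$. So all the lines $\ov{pu}$ with $u\in U(L)$ are counted by $d(p)$,
and we may assume that two of them, $\ov{pu}$ and $\ov{pu'}$, coincide.
By Lemma~\ref{lem.exc}(b), we have $L=\ov{uv}=\ov{u'v}$ for some $v$ in
$X$, and $\{u,u'\}$ is exceptional with witnesses $p,v$. By (iv) and
Lemma~\ref{lem.exc}(a),
\begin{equation}\label{eq.small}
X\subseteq\ov{uu'},\qquad X\cap L=\{u,u',v\},\qquad
X\cap\ov{pu}=\{u,u',p\}.
\end{equation}
In particular, $\abs{U(L)}=3$. The lines $\ov{pu}$ and $\ov{pv}$ are
distinct and counted by $d(p)$, and so (v) can fail only if $d(p)=2$.
Assume that it does. For $z$ in $X\sm\{u,u',p\}$, the line $\ov{pz}$ misses
$u$ by (\ref{eq.small}); hence
\begin{equation}\label{eq.pencil}
\ov{pz}=\ov{pv}\quad\mbox{for all $z$ in $X\sm\{u,u',p\}$.}
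\end{equation}

Put $X'=X\sm\{u\}$; we will check that $(X',X')$ is admissible. If
$s,t\in X'$ and $X'\subseteq\ov{st}$, then $X\subseteq\ov{st}$ by (iii).
If $u'\notin\{s,t\}$, then $\{u,u',s,t\}$ is a tetrahedron, contrary to
Lemma~\ref{lem.exc}(a). If $s=u'$, say, then
$t\in X\cap\ov{u'v}\cap\ov{u'p}$; by (\ref{eq.small}), this set is
$\{u,u'\}$, which is again a contradiction. So $(X',X')$ is admissible,
and the induction hypothesis gives $\cl(X',X')=\cm$.

Now take $y$ in $W\sm\ov{uu'}$ and note that $y\notin X$. The line
$\ov{uy}$ misses $u'$, so it belongs to $\cm$, and so it equals $\ov{st}$
for some $s,t$ in $X\sm\{u,u'\}$. Since $u\in\ov{st}\sm\ov{pv}$,
(\ref{eq.pencil}) shows first that neither of $s,t$ is $p$ and then that
$s,t$ are twins at $p$. The tetrahedron $\{u,y,s,t\}$ is not a subset of
$\ov{ps}=\ov{pv}$, which contradicts (T) and proves (v).

\medskip

For any $x$ in $X$, facts (ii) and (v) yield
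\[
\sum_{p\in X}d(p)\;=\;\sum_{L\in\cm}\abs{U(L)}
\;=\;\sum_{p\in X\sm\{x\}}\abs{U(g(p))}
\;\le\;\sum_{p\in X\sm\{x\}}d(p),
\]
and so $d(x)=0$. This means that
\begin{itemize}
\item[(vi)] all three-point subsets of $X$ are hyperedges.
\end{itemize}
Finally, take a vertex $y$ of $W$ that is missed by a line generated in
$X$. By (vi), we have $y\notin X$. The set
\[
Z=\{z\in X: X\not\subseteq\ov{yz}\}
\]
is nonempty. For $z$ in $Z$, the line $\ov{yz}$ belongs to $\cm$; it
contains $X\sm Z$, since $x\in X\sm\ov{yz}$ implies $z\notin\ov{yx}$.
These $\abs{Z}$ lines are distinct: if $z,z'$ in $Z$ were twins at $y$,
then (iii) would provide two vertices $s,t$ of $X\sm\ov{yz}$, and
$\{z,z',s,t\}$ would be a tetrahedron violating (T). By (i), another
$\abs{X\sm Z}$ lines of $\cm$ miss a vertex of $X\sm Z$. Hence
$\abs{\cm}\ge\abs{X}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.match}]
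Every $(X,V)$ with $\abs{X}\ge 2$ is admissible. By Lemma~\ref{lem.key}
and (\ref{eq.single}), for every set $X$ of vertices, at least $\abs{X}$
lines miss a vertex of $X$. Hall's theorem provides $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $V$ and $\cl$ be the sets of vertices and lines of $\ch$.
Theorem~\ref{thm.match} gives $\abs{\cl}\ge n$. Assuming that
$\abs{\cl}=n$, we will prove by induction on $n$ that $\ch$ is classical.
The hypothesis on hinges and tetrahedra passes to induced
sub-hypergraphs. Case~1 below requires $n\ge 4$ and Case~2 does not use
the induction hypothesis, so no separate basis is needed.

\bigskip

{\sc Case 1:} {\em Some pair $\{u,u'\}$ is exceptional.}\\
We will show that this case cannot occur. Let $p,v$ be the witnesses and
write $B=\ov{uu'}$. No other pair generates $B$.

\medskip

{\sc Subcase 1.1:} {\em Both $V\sm\{u\}$ and $V\sm\{u'\}$ are lines.}\\
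By Lemma~\ref{lem.key}, the set $\cl(V\sm\{u,u'\},V)$ has at least $n-2$
lines. It includes none of the three distinct lines $B$, $V\sm\{u\}$,
$V\sm\{u'\}$, and so $\abs{\cl}>n$.

\medskip

{\sc Subcase 1.2:} {\em One of these two sets, say $V\sm\{u\}$, is not a
line.}\\
The sub-hypergraph $\ch'$ induced by $V\sm\{u\}$ has no universal line,
and so it has at least $n-1$ lines. Each of them is $L\sm\{u\}$ for some
$L$ in $\cl\sm\{B\}$. It follows that
\begin{itemize}
\item[(i)] $L\mapsto L\sm\{u\}$ is a bijection from $\cl\sm\{B\}$ to the
set of lines of $\ch'$.
\end{itemize}
By the induction hypothesis, $\ch'$ is classical. Take a vertex $y$
outside $B$ and write $K=\ov{uy}$. The line $K$ contains $u$ and misses
$u'$, while $\ov{pv}$ misses both. We will contradict (i) by showing that
$K\sm\{u\}=\ov{pv}$.

If $\ch'$ is the complement of a Steiner triple system, then it has only
one line that misses $u'$, and we are done. Otherwise every two lines of
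$\ch'$ meet, and so $K$ and $\ov{u'v}$ share a vertex $x$ other than $u$;
note that $x\ne u'$. The pairs $\{u',x\}$ and $\{u',v\}$ generate the same
line in $\ch'$ and therefore, by (i), in $\ch$. This line contains $u$,
and so $x\in B\cap\ov{uv}$; by Lemma~\ref{lem.exc}(a), we have $x=v$. Thus
$v\in K$ and, by symmetry, $p\in K$. Since only one line of $\ch'$ passes
through $p$ and $v$, we get $K\sm\{u\}=\ov{pv}$.

\bigskip

{\sc Case 2:} {\em No pair is exceptional.}\\
Let $U(L)$ be the union of all the pairs that generate a line $L$ and let
$d(p)$ be the number of distinct lines $\ov{pz}$. If $p\notin L$, then the
lines $\ov{pu}$ with $u\in U(L)$ are distinct by Lemma~\ref{lem.exc}(b),
and so $d(p)\ge\abs{U(L)}$. The injection $f$ of Theorem~\ref{thm.match}
is now a bijection, and $\sum_p d(p)=\sum_L\abs{U(L)}$. Hence
\begin{itemize}
\item[(ii)] every line $L$ misses a vertex $p$ such that all the lines
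$\ov{pz}$ occur among the lines $\ov{pu}$ with $u\in U(L)$.
\end{itemize}
From this, we will deduce that
\begin{itemize}
\item[(iii)] $U(L)=L$ for every line $L$.
\end{itemize}
Suppose that $z\in L\sm U(L)$ and take $p$ as in (ii). Then
$\ov{pz}=\ov{pu}$ and $L=\ov{uv}$ for some $u,v$. Since
$v\in\ov{uz}\sm\ov{pu}$, the set $\{p,u,z,v\}$ is a hinge. So
$\{p,u,z\}$ lies in no tetrahedron, which implies
$\ov{uz}\cap\ov{pu}=\{p,u,z\}$. By Lemma~\ref{lem.unique}, we have
$U(\ov{uz})=\{u,z\}$. By (ii) applied to $\ov{uz}$, there is a vertex $q$
outside $\ov{uz}$ such that $\ov{qp}$ equals $\ov{qu}$ or $\ov{qz}$. Then
$q\in\ov{pu}=\ov{pz}$, and so $\ov{qp}$ contains both $u$ and $z$. It
follows that $\{q,u,z\}$ is a hyperedge, contrary to $q\notin\ov{uz}$.
This proves (iii).

\medskip

Now suppose that $\ch$ has a hinge, with hyperedges $\{u,v,x\}$ and
$\{u,v,y\}$. By (iii), we have $\ov{uv}=\ov{xw}$ for some $w$. Since
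$y\in\ov{uv}$, while $\ov{xu}$ and $\ov{xv}$ miss $y$, the vertex $w$ is
neither $u$ nor $v$. But then $\{u,v,x\}$ lies in the tetrahedron
$\{u,v,x,w\}$, a contradiction. So $\ch$ has no hinge, and it is
classical by Theorem~A.
\end{proof}

The description of equality does not extend to all hypergraphs that
satisfy (T). Let $V=\{1,2,3\}\times{\bf Z}_7$, viewed as three layers, and
let $D=\{1,2,4\}$. Take as hyperedges the translates of $D$ within each
layer, all the triples that meet exactly two layers, and the triples
$\{(1,x),(2,y),(3,z)\}$ with $x+y+z\in D$. The lines are the $21$ sets
made up of two whole layers and a translate of $D$ in the third. They all
have $17$ vertices, so the hypergraph is not classical. Twins $u,u'$ at
$p$ form, together with $p$, a translate of $D$ in one layer. Hence
$\ov{uu'}=\ov{pu}$, and (T) holds.

\section{Variations}\label{sec.var}

We now turn to the two questions of~\cite{BBC}, beginning with Question~3,
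whose answer is positive.

\begin{theorem}\label{thm.no0no3}
Let $\ch$ be a hypergraph with $n$ vertices in which every four vertices
carry one, two, or four hyperedges. If $\ch$ has no universal line, then
it has at least $n$ lines, and it has exactly $n$ if and only if it
generates a near-pencil.
\end{theorem}

Lemmas~\ref{lem.part}--\ref{lem.star} concern a hypergraph $(V,\ce)$ that
satisfies the hypotheses of this theorem. In particular,
\begin{itemize}
\item[(R)] if three triples in a four-point set are hyperedges, then so
is the fourth.
\end{itemize}
Write $N(uv)=V\sm\ov{uv}$. Say that $a$ {\em joins\/} $x$ and $y$ if
$\{a,x,y\}\in\ce$. A {\em clique\/} is a set whose three-point subsets are
all hyperedges. By (R), a vertex $a$ outside a clique $K$ partitions $K$
into {\em classes,\/} with two vertices in the same class if and only if
$a$ joins them. We use notation such as $uv|x|y$ for these partitions.

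\begin{lemma}\label{lem.part}
Let $a,b$ be distinct vertices outside a clique $K$. Then $K\cap N(ab)$
meets every pair in $K$ that is joined by exactly one of $a,b$, and it is
contained in a class of $a$ or in a class of $b$.
\end{lemma}

\begin{proof}
The first assertion follows from (R). Every two vertices $x,y$ of
$T=K\cap N(ab)$ are joined by $a$ or by $b$, since $\{a,b,x,y\}$ carries a
hyperedge. If $T$ meets several classes of $a$, then $b$ joins every two
vertices of $T$ from different classes of $a$, and so $T$ lies in one
class of $b$.
\end{proof}

\begin{lemma}\label{lem.descent}
Let $x,y$ be twins at $v$, let $A=N(vx)$, and let $a\in N(xy)$. If some
pair that avoids $y$ generates $\ov{ay}$, then there is a vertex $s$
outside $A\cup\{v,x,y\}$ such that $N(sy)\subseteq A\sm\{a\}$.
\end{lemma}

\begin{proof}
By (R), we have $N(xy)\subseteq A$, and so $\ov{ay}$ misses $v$ and $x$.
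Let $\ov{ay}=\ov{st}$ with $y\notin\{s,t\}$. Then $s,t$ lie outside the
clique $\{v,x,y\}$, which meets $N(st)$ in $\{v,x\}$. By
Lemma~\ref{lem.part}, we may assume that $s$ joins $v$ and $x$. So
$s\notin A$, and $K=\{v,x,y,s\}$ is a clique. Applying (R) to
$\{s,t,x,y\}$, we get $t\in N(xy)$. Therefore each of $a,t$ (they may
coincide) lies in $A$ and partitions $K$ as $sy|x|v$. In particular,
$a\notin N(sy)$.

Suppose that $b\in N(sy)\sm A$; then $b$ partitions $K$ as $vxy|s$. Let
$c$ be either of $a,t$ and apply Lemma~\ref{lem.part} to $b,c$. The set
$K\cap N(bc)$ includes at least two of $v,x,y$, so it lies in the class
$\{v,x,y\}$ of $b$; it also meets $\{s,y\}$. Hence it includes $y$ and not
$s$. With $c=a$, this gives $b\notin\ov{ay}$; with $c=t$, it gives
$b\in\ov{st}$. This contradicts $\ov{ay}=\ov{st}$.
\end{proof}

\begin{lemma}\label{lem.star}
Let $B$ be a smallest set of the form $N(uv)$ and let $\Gamma$ be the
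graph formed by the pairs that generate $V\sm B$. Then the components of
$\Gamma$ are complete graphs. In addition, there are an edge $xy$ of
$\Gamma$ and a line whose generating pairs all include $y$.
\end{lemma}

\begin{proof}
If $vx$ and $vy$ are edges of $\Gamma$, then $N(xy)\subseteq B$ by (R),
and so $xy$ is an edge of $\Gamma$. This proves the first assertion. The
second is trivial if $\Gamma$ has only one edge. If $\Gamma$ has a
triangle $vxy$, then take any $a$ in $B$; by Lemma~\ref{lem.descent} and
the choice of $B$, all the pairs generating $\ov{ay}$ include $y$.

In the remaining case, $\Gamma$ is a matching with at least two edges,
$uv$ and $xy$. These form a tetrahedron $K$; call $ux,uy,vx,vy$ its
{\em cross pairs.\/} Every vertex outside $K\cup B$ partitions $K$ as
$uvxy$ or as $uv|xy$; let $C$ be the set of vertices of the second kind.
Since $ux$ is not an edge of $\Gamma$, we have $N(ux)\not\subseteq B$, and
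so $C\ne\emptyset$. We claim that
\begin{itemize}
\item[(i)] each vertex $a$ of $B$ joins exactly one pair in $K$, and this
is a cross pair.
\end{itemize}
Indeed, $a$ joins neither $uv$ nor $xy$. Take $b$ in $C$. By
Lemma~\ref{lem.part}, the set $K\cap N(ab)$ meets both $uv$ and $xy$, so
it is a cross pair joined by $a$. It does not meet the opposite cross
pair, which is therefore not joined by $a$. This proves (i).

Two vertices of $B$ cannot join disjoint cross pairs: a set meeting both
of these pairs lies in a class of neither vertex, which would contradict
Lemma~\ref{lem.part}. So the cross pairs joined by vertices of $B$ have a
vertex in common. By symmetry, we may assume that this vertex is $u$ and
that some $a$ in $B$ joins $u$ and $x$. Now
\[
N(vx)=N(vy)=B\cup C.
\]
Suppose that a pair avoiding $y$ generates $\ov{ay}$.
Lemma~\ref{lem.descent} provides a vertex $s$ outside
$B\cup C\cup\{v,x,y\}$ with $N(sy)\subseteq(B\cup C)\sm\{a\}$. Since $a$
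joins $s$ and $y$, we have $s\ne u$. So $K\cup\{s\}$ is a clique, and $a$
partitions it as $ux|v|sy$. By the choice of $B$, there is a vertex $b$ in
$C\cap N(sy)$. Each of the pairs $uv$, $xy$, $sy$ is joined by exactly one
of $a,b$. However, no class of $b$ meets both $uv$ and $xy$, and no class
of $a$ meets both $uv$ and $sy$. This contradicts Lemma~\ref{lem.part},
and so all the pairs generating $\ov{ay}$ include $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.no0no3}]
We use induction on $n$. The absence of a universal line implies
$n\ge 3$, and the case $n=3$ is trivial. Let $n\ge 4$.

\bigskip

{\sc Case 1:} {\em Some line $V\sm\{p\}$ is generated by only one pair,
$\{u,v\}$.}\\
Write $V'=V\sm\{p,u\}$. By (R), a line generated by two vertices of $V'$
contains both $u,v$ or neither. If it contained $V'$, it would thus be
$V\sm\{p\}$ or $V$, and both are impossible. By the induction hypothesis,
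pairs in $V'$ generate at least $n-2$ lines. The three lines $\ov{uv}$,
$\ov{pu}$, $\ov{pv}$ are not among them, since each of the last two
contains exactly one of $u,v$. So $\ch$ has more than $n$ lines.

\bigskip

{\sc Case 2:} {\em There is no such line.}\\
Take $B,x,y$ as in Lemma~\ref{lem.star}. We claim that $V\sm\{y\}$ is not
a line. Otherwise $B$ has only one vertex, $p$. Consider any pair
$\{s,t\}$ with $N(st)=\{y\}$ and suppose that $p\notin\{s,t\}$. If $s=x$,
then $t\in N(xy)=\{p\}$; so $s\ne x$, and likewise $t\ne x$. But then
$\{x,y,s,t\}$ carries exactly three hyperedges. This contradiction shows
that all the pairs generating $V\sm\{y\}$ include $p$. By
Lemma~\ref{lem.star}, they form disjoint complete graphs, and so there is
only one of them, contrary to the assumption of this case.

Thus the sub-hypergraph $\ch'$ induced by $V\sm\{y\}$ has no universal
line. By the induction hypothesis, pairs avoiding $y$ generate at least
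$n-1$ lines of $\ch$; Lemma~\ref{lem.star} supplies one more.

\medskip

Suppose that $\ch$ has exactly $n$ lines. Then $\ch'$ has exactly $n-1$,
and pairs that generate the same line in $\ch'$ do so in $\ch$. By the
induction hypothesis, $\ch'$ consists of a clique $K$ and a vertex $a$
that joins no pair in $K$. Hence $y$ joins all the pairs in $K$ or none.

If $y$ joins them all, then $K\cup\{y\}$ is a clique. For $z$ in $K$, the
line $\ov{yz}$ is not universal, so it misses $a$, and $\ch$ generates a
near-pencil. If $y$ joins none, then Lemma~\ref{lem.part} shows that
$\ov{ay}=V\sm\{z\}$ for some $z$ in $K$. When $\abs{K}\ge 3$, every other
pair generates a line that misses at least two vertices, contrary to the
assumption of this case. When $\abs{K}=2$, there are four vertices and
one hyperedge, and $\ch$ generates a near-pencil.
\end{proof}

The answer to Question~2 of~\cite{BBC} is negative. Our example modifies
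the construction of Chen and Chv\'atal~\cite{CC} by means of the standard
colouring of pairs of binary words by the first position where they
differ, which has no monochromatic triangle.

\begin{theorem}\label{thm.no0no1}
Let $k,t$ be positive integers with $kt\equiv 3\pmod 6$. There is a
hypergraph with $2^{kt}+kt$ vertices, no universal line, and at most
\[
(k+1)^t-1+t(2^{k+1}-2)
\]
lines, in which every four vertices carry at least two hyperedges.
\end{theorem}

\begin{proof}
Let $X$ be the set of $t$-tuples $(x_1,\ldots,x_t)$ of binary words of
length $k$ and let $A=\{1,\ldots,t\}\times\{1,\ldots,k\}$. Since
$\abs{A}\equiv 3\pmod 6$, there is a Steiner triple system on $A$. Call a
triple in $X\cup A$ {\em absent\/} if it belongs to this system or if it
is $\{(i,j),x,y\}$, where $x,y\in X$ and the words $x_i,y_i$ first differ
in position $j$. Let the hyperedges be all the other triples.

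A set $\{(i,j),x,y,z\}$ with $x,y,z\in X$ contains at most two absent
triples, since two of $x_i,y_i,z_i$ agree in position $j$. A set with two
vertices in $A$ and two in $X$ contains at most two, and every other
four-point set contains at most one. So every four vertices carry at
least two hyperedges.

If $u,v$ are both in $X$ or both in $A$, then $N(uv)$ is a nonempty subset
of $A$ with at most one element $(i,j)$ for each $i$; there are
$(k+1)^t-1$ such subsets. If $u=(i,j)$ and $v\in X$, then $N(uv)$ consists
of all $y$ in $X$ such that $y_i$ begins with a certain word of length
$j$; these sets are nonempty and there are $t(2^{k+1}-2)$ of them.
\end{proof}

With $k=t=3$, we get $521$ vertices and at most $105$ lines. With
$k\equiv 3\pmod 6$ and odd $t$ close to $k/\log k$, we get arbitrarily
large examples with $n$ vertices and $\exp(O(\sqrt{\log n\log\log n}\,))$
lines.

\begin{corollary}\label{cor.all}
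For a subset $S$ of $\{0,1,2,3,4\}$, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] every hypergraph in which no four vertices carry a
number of hyperedges belonging to $S$ has the De Bruijn - Erd\H os
property;
\item[{\rm (b)}] $S$ contains at least one of $\{2\}$, $\{4\}$,
$\{1,3\}$, $\{0,3\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{thm.match} covers the first three sets in (b) and
Theorem~\ref{thm.no0no3} covers the fourth. If (b) fails, then
$S\subseteq\{0,1\}$ or $S=\{3\}$. In the first case,
Theorem~\ref{thm.no0no1} refutes (a). In the second, ${\cal F}_0$ does:
four grid points carry four hyperedges, three grid points with one of
$1,2$ carry one, two, or four, and two grid points with both of $1,2$
carry at most one.
\end{proof}

For five vertices, we have only a partial answer. Given a tetrahedron and
a vertex $p$ outside it, consider the graph on the tetrahedron whose edges
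are the pairs joined by $p$. If (T) fails, then one such graph has an edge
$uu'$, a vertex $v$ adjacent to neither of $u,u'$, and a fourth vertex
adjacent to both or neither of them. So it is a single edge with two
isolated vertices, a triangle with an isolated vertex, a triangle with a
pendant edge, or two disjoint edges. By Theorem~\ref{thm.match},
forbidding the four corresponding induced sub-hypergraphs on five
vertices forces the De Bruijn - Erd\H os property. The last of the four
occurs both in ${\cal F}_0$ and in the counterexamples above, and we do
not know whether it is the only one that matters.

\begin{question}
Suppose that no five vertices carry just the four hyperedges of a
tetrahedron and two more hyperedges that meet only in the fifth vertex.
Must the hypergraph have the De Bruijn - Erd\H os property?
\end{question}

\begin{question}
Which hypergraphs that satisfy {\rm (T)} and have no universal line have
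exactly as many lines as vertices?
\end{question}

\begin{thebibliography}{9}

\bibitem{ABC}
P.~Aboulker, A.~Bondy, X.~Chen, E.~Chiniforooshan, V.~Chv\'atal, and
P.~Miao, Number of lines in hypergraphs, {\em Discrete Applied
Mathematics\/} {\bf 171} (2014), 137--140.

\bibitem{ALM}
P.~Aboulker, G.~Lagarde, D.~Malec, A.~Methuku, and C.~Tompkins,
De Bruijn--Erd\H os type theorems for graphs and posets,
arXiv:1501.06681.

\bibitem{BBC}
L.~Beaudou, A.~Bondy, X.~Chen, E.~Chiniforooshan, M.~Chudnovsky,
V.~Chv\'atal, N.~Fraiman, and Y.~Zwols, Lines in hypergraphs,
{\em Combinatorica\/} {\bf 33} (2013), 633--654; arXiv:1112.0376.

\bibitem{DE48}
N.\,G.~De Bruijn and P.~Erd\H os, On a combinatorial problem,
{\em Indagationes Mathematicae\/} {\bf 10} (1948), 421--423.

\bibitem{CC}
X.~Chen and V.~Chv\'atal, Problems related to a de Bruijn--Erd\H os
theorem, {\em Discrete Applied Mathematics\/} {\bf 156} (2008),
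2101--2108.

\bibitem{Chv}
V.~Chv\'atal, A De Bruijn--Erd\H os theorem in graphs?, arXiv:1812.06288.

\bibitem{Hall}
P.~Hall, On representatives of subsets, {\em Journal of the London
Mathematical Society\/} {\bf 10} (1935), 26--30.

\bibitem{Iva}
N.\,V.~Ivanov, The de Bruijn--Erd\H os theorem in incidence geometry via
Ph.~Hall's marriage theorem, arXiv:1704.04343.

\end{thebibliography}

\end{document}
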